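\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\re}{\operatorname{Re}}

\allowdisplaybreaks

\begin{document}
\sloppy
\title[Interior points of partial ranges]{Interior points of partial ranges of\\ Brownian motion and semistable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be linear Brownian motion or, more generally, a real semistable L\'evy process of index $\alpha\in(1,2]$. Capacities of the time set $B$ decide the Hausdorff dimension of $X(B)$ and the positivity of its Lebesgue measure. We prove that no criterion of this kind can decide whether $X(B)$ has interior points: there are a compact set $B$ and a $C^1$-diffeomorphism $f$ with $f'=1$ on $B$ such that, almost surely, $X(B)$ contains an interval and $X(f(B))$ is nowhere dense. The answer can also differ for two processes with the same index and almost equal L\'evy measures, and $X(B)$ can contain an interval although no measure on $B$ has a continuous occupation density. These results follow from an exact criterion for a family of Cantor sets of critical dimension.
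\end{abstract}

\keywords{Brownian motion, semistable L\'evy process, partial range, interior point, local time, random covering, capacity}
\subjclass[2020]{Primary 60G17, 60G51; Secondary 28A80, 60D05, 60J55, 60J65.}

\maketitle

\section{Introduction}

Let $X=\{X(t)\}_{t\geq0}$ be a real-valued L\'evy process with c\`adl\`ag paths and $X(0)=0$, and suppose that $X(1)$ is not almost surely constant. For $c>1$ and $\alpha\in(0,2]$, the process is called $(c^{1/\alpha},c)$-semistable if
\begin{equation}\label{scal}
\{X(ct)\}_{t\geq0}\stackrel{\rm fd}{=}\{c^{1/\alpha}X(t)\}_{t\geq0}.
\end{equation}
Brownian motion and the strictly stable processes satisfy \eqref{scal} for every $c$. We study the partial range $X(B)$ over a deterministic compact set $B\subseteq\rr_+$. It can be large in three increasingly strong senses: it can have full Hausdorff dimension, positive Lebesgue measure, or interior points.

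The first two properties are understood. Extending results of Blumenthal and Getoor \cite{BG} and of Meerschaert and Xiao \cite{MX}, Kern and Wedrich \cite{KW} computed $\dim_{\rm H}X(B)$ for all operator semistable processes in $\rr^d$. On the line their formula reads
$$\dim_{\rm H}X(B)=\min(\alpha\dim_{\rm H}B,1)\quad\text{almost surely.}$$
By a theorem of Hawkes \cite{Haw}, a linear Brownian image has positive measure if and only if $B$ has positive $\frac12$-capacity. Khoshnevisan and Xiao \cite{KX1} gave capacity criteria for both the dimension and the measure of $X(B)$ for arbitrary L\'evy processes.

Much less is known about interior points. Among operator semistable processes the question arises only for $d=1$ and $\alpha>1$, because in the other cases the whole range is a null set. Kaufman \cite{Kau} proved in 1975 that the Brownian image of $B$ has interior points if $\dim_{\rm H}B>\frac12$. Analogues were obtained for stable processes and fractional Brownian motion by Kahane \cite{Kah} and Pitt \cite{Pit}, for the Brownian sheet by Mountford \cite{Mou} and by Khoshnevisan and Xiao \cite{KX2}, and in the presence of a drift by Erraoui and Hakiki \cite{EH}. These results assume that $\dim_{\rm H}B$ exceeds the critical value. The standard method is to find a measure on $B$ with a continuous occupation density. In the opposite direction, Kesten \cite{Kes} found L\'evy processes whose whole range has positive measure but is nowhere dense. What is missing, even for Brownian motion, is a counterpart of Hawkes' theorem: a geometric condition on $B$ which is necessary and sufficient for $X(B)$ to have interior points.

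We show that no such condition exists. For every semistable process with $1<\alpha\leq2$ we construct a compact set $B$ and a $C^1$-diffeomorphism $f$, arbitrarily close to an isometry, such that $X(B)$ contains an interval and $X(f(B))$ is nowhere dense. A bi-Lipschitz map of the line changes Hausdorff measures, covering numbers and capacities for decreasing kernels only by bounded factors. Hence no criterion based on the positivity, finiteness or order of magnitude of these quantities, for whatever gauges and kernels, can be both necessary and sufficient. We also show that the occupation density method cannot detect all interior points, and that interior points distinguish stable from semistable processes of the same index, which the dimension formula does not.

The mechanism is as follows. In a Cantor construction each interval $I$ is replaced by $M$ short, equally spaced children, so that a typical point of $X(I)$ lies in the images of order $\log M$ of them. This is the critical order in random covering; compare Shepp \cite{She} and Janson \cite{Jan}. Whether the children cover a neighbourhood of $x$ then depends on whether the local time of $I$ at $x$ exceeds a certain level. The essential point is that different intervals of the same generation are subdivided at entirely different scales. A gap left by one interval is then wide enough to contain a gap left by the next, so the intervals cannot cover a region merely by overlapping. This reduces the problem to a nonlinear recursion for the levels, and the recursion is sensitive to constant factors. The product martingale used to find gaps goes back to Billard's work on covering the circle; see \cite[Chapter 11]{Kah}.

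Section 2 introduces the recursion, proves a sharp covering theorem for one step of the construction, and defines the Cantor sets. Section 3 contains the main results and their proofs.

We write $|A|$ for the Lebesgue measure of $A$. The letter $K$ stands for a finite positive constant whose value may change from line to line.

\section{Preliminaries}

\subsection{Densities and local times}

From now on $X$ is $(c^{1/\alpha},c)$-semistable with $1<\alpha\leq2$. Write $\Exp[e^{i\xi X(t)}]=e^{-t\Psi(\xi)}$, so that $\Psi(c^{1/\alpha}\xi)=c\Psi(\xi)$. A zero $\xi\neq0$ of $\re\Psi$ would produce zeros accumulating at the origin, which is impossible for a non-degenerate law. Hence
\begin{equation}\label{psi}
K^{-1}|\xi|^\alpha\leq\re\Psi(\xi)\leq|\Psi(\xi)|\leq K|\xi|^\alpha.
\end{equation}
Thus $X(t)$ has a smooth density $g_t$, and
\begin{equation}\label{dens}
\|g_t\|_\infty\leq Kt^{-1/\alpha},\quad\|g_t'\|_\infty\leq Kt^{-2/\alpha},\quad\Exp\Big[\sup_{s\leq t}|X(s)|\Big]\leq Kt^{1/\alpha}.
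\end{equation}
The first two bounds follow by Fourier inversion. The third follows from \eqref{scal} and the finiteness of the first moment; see \cite[Section 25]{Sat}.

We use the following standard consequences of \eqref{psi}; see \cite{Bar} and \cite[Chapter V]{Ber}. The process has a jointly continuous local time $L(x,t)$, which is the density in $x$ of the occupation measure up to time $t$. For fixed $x$ it vanishes until $X$ hits $x$. The inverse of $L(0,\cdot)$ is a subordinator without drift with Laplace exponent $1/u_q$, where
\begin{equation}\label{uq}
u_q=\frac1{2\pi}\int_\rr\re\frac1{q+\Psi(\xi)}\,d\xi,\qquad q>0.
\end{equation}

For an interval $I=[a,b]$ let $\Lambda_I(x)=(L(x,b)-L(x,a))/|I|$. This is a continuous probability density vanishing outside $\overline{X(I)}$. Define the compact sets
$$A_I(z)=\{x:\Lambda_I(x)\geq z\}\quad\text{for }z>0,\qquad A_I(0)=\overline{X(I)}.$$
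If $\sigma$ is an integer power of $c^{1/\alpha}$ and $|I|=\tau\sigma^\alpha$, then by \eqref{scal}
\begin{equation}\label{copy}
A_I(z/\sigma)=X(a)+\sigma A,
\end{equation}
where $A$ depends only on the increments of $X$ over $I$ and has the law of $A_{[0,\tau]}(z)$. The process will enter our criterion only through the function
$$V(\tau,z)=\Exp\big[|A_{[0,\tau]}(z)|\big],\qquad\tau>0,\ z\geq0.$$

\begin{lemma}\label{vol}
We have $V(\tau,z)=\Exp\big[|\{\Lambda_{[0,\tau]}>z\}|\big]$. The function $V(\tau,\cdot)$ is continuous, non-increasing and strictly positive on $[0,\infty)$. Moreover $V(\tau,0)\leq K\tau^{1/\alpha}$, $zV(\tau,z)\leq1$, $zV(\tau,z)\to0$ as $z\to\infty$, and
\begin{equation}\label{lap}
\int_0^\infty qe^{-qt}V(t,0)\,dt=\frac1{qu_q}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $V(\tau,0)$ follows from \eqref{dens}. Let $e_q$ be an independent exponential time of rate $q$. Given that $X$ hits $x$ before $e_q$, the variable $L(x,e_q)$ is exponential with mean $u_q$ by the strong Markov property, and otherwise it is zero. We have $\int L(x,e_q)\,dx=e_q$, and closing the range adds only countably many points. Integration over $x$ therefore gives \eqref{lap}.

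It also follows that, for fixed $y>0$ and almost every $t$, the sets $\{L(\cdot,t)\geq y\}$ and $\{L(\cdot,t)>y\}$ have the same expected measure, and so do $\overline{X([0,t])}$ and $\{L(\cdot,t)>0\}$. Between times $t$ and $t+h$ these sets change only within $\overline{X([t,t+h])}$. Their expected measures are thus continuous in $t$, and the equalities hold for all $t$. This proves the first assertion and the continuity in $z$.

A subordinator without drift is arbitrarily small at a given time with positive probability. Hence $L(0,\tau)$ is an unbounded random variable, and $V>0$ by continuity of $L$. Finally, with $\Lambda=\Lambda_{[0,\tau]}$, we have $zV(\tau,z)\leq\Exp\int\Lambda1_{\{\Lambda>z\}}\,dx$. This is at most $1$ and tends to $0$.
\end{proof}

\subsection{A nonlinear recursion}

Let $\beta=(\beta_i)_{i\geq0}$ and $\tau=(\tau_i)_{i\geq0}$ be sequences of positive numbers. We call the pair $(\beta,\tau)$ \emph{solvable} if there are $z_i\in(0,\infty)$ with
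\begin{equation}\label{rec}
\beta_i\,z_i\,V(\tau_{i+1},z_{i+1})\geq1\qquad\text{for all }i\geq0.
\end{equation}
For $n\in\nat$ put $y_n^n=0$ and $y_i^n=1/(\beta_iV(\tau_{i+1},y_{i+1}^n))$ for $i=n-1,\ldots,0$.

\begin{lemma}\label{dich}
If $z_0,\ldots,z_n>0$ satisfy \eqref{rec} for $i<n$, then $z_i\geq y_i^n$. If $(\beta,\tau)$ is not solvable, then $y_i^n\to\infty$ as $n\to\infty$ for every $i$. Furthermore, for fixed $n$, the first $n$ inequalities in \eqref{rec} force $z_0\to\infty$ when $z_n\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{vol} the maps $z\mapsto1/(\beta_iV(\tau_{i+1},z))$ are finite, continuous and non-decreasing, and they tend to infinity. This gives the first and last assertions, and shows that $y_i^n$ is non-decreasing in $n$. The limits are either all infinite or all finite. In the latter case they satisfy \eqref{rec} with equality.
\end{proof}

\subsection{Sampling the local time}

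In Sections 2.3 and 2.4, $\tau>0$ is a fixed number, $\Delta=\tau/M$, and $\F_k=\sigma(X(s):s\leq k\Delta)$. Approximations of the following type are classical for diffusions \cite{Jac}. We need one which is uniform in space.

\begin{lemma}\label{sample}
Let $h=h_M$ be probability densities which converge weakly to the unit mass at $0$ and satisfy $\|h\|_\infty\leq K\Delta^{-1/\alpha}$ and $\|h'\|_\infty\leq K\Delta^{-2/\alpha}$. Then for every $N>0$, as $M\to\infty$,
$$\sup_{|x|\leq N}\Big|\frac1M\sum_{k=0}^{M-1}h(x-X(k\Delta))-\Lambda_{[0,\tau]}(x)\Big|\to0\quad\text{in probability.}$$
\end{lemma}

\begin{proof}
The function $\int_0^\tau h(x-X(s))\,ds=(h*L(\cdot,\tau))(x)$ converges uniformly to $L(x,\tau)$. So it suffices to estimate $S(x)=\sum_{k=1}^M\xi_k$, where
$$\xi_k=\int_{(k-1)\Delta}^{k\Delta}\big(h(x-X((k-1)\Delta))-h(x-X(s))\big)\,ds.$$
Clearly $|\xi_k|\leq K\Delta^{1-1/\alpha}$. Let $k\geq j+2$ and $t=(k-1-j)\Delta$. For $0\leq u\leq\Delta$ the conditional mean of $h(x-X((k-1)\Delta+u))$ given $\F_j$ is $(g_t*h*g_u)(x-X(j\Delta))$, where $g_0$ is the unit mass at $0$. Hence \eqref{dens} gives
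$$\Exp[\,|\xi_k|\,|\F_j]\leq K\Delta t^{-1/\alpha},\qquad|\Exp[\xi_k|\F_j]|\leq K\Delta^{1+1/\alpha}t^{-2/\alpha}.$$
Put $R_j=\sum_{k>j}\xi_k$ and $b^2=\Delta^{1-1/\alpha}\log M$. Summing over $k$, we obtain $\Exp[\sum_{k>j}|\xi_k|\,|\F_j]\leq K$ and $|\Exp[R_j|\F_j]|\leq Kb^2$. Consequently
$$\Exp[R_j^2|\F_j]=\Exp\Big[\sum_{k>j}\xi_k\big(\xi_k+2\Exp[R_k|\F_k]\big)\,\Big|\,\F_j\Big]\leq Kb^2.$$
The martingale $S_j=\Exp[S(x)|\F_j]$ thus has initial value and increments bounded by $Kb^2$, and $\Exp[(S_M-S_{j-1})^2|\F_j]\leq Kb^2$ for all $j$. By the John--Nirenberg inequality for martingales \cite{Gar}, the last bound implies $\Exp[\exp(|S_M-S_0|/(Kb))]\leq K$. Since $b$ decays like a power of $M$, a union bound shows that $S\to0$ in probability, uniformly on $[-N,N]\cap M^{-3}\mathbb Z$. This suffices, because $S$ is Lipschitz with constant $KM^2$.
\end{proof}

\subsection{Covering by short pieces of the path}

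Fix numbers $\tau,\tau',\beta>0$ and let $I=[0,\tau]$. For $m\in\nat$ put
$$\rho=c^{-m/\alpha},\quad M=\lceil\beta\rho^{-1}\log(1/\rho)\rceil,\quad t_k=(k-\tfrac12)\Delta,\quad I_k=[t_k,t_k+\tau'\rho^\alpha]$$
for $1\leq k\leq M$. Since $\alpha>1$, we have $I_k\subseteq[(k-1)\Delta,k\Delta]$ for large $m$.

\begin{theorem}\label{step}
Let $z>0$, $z'\geq0$ and $U=\bigcup_{k=1}^MA_{I_k}(z'/\rho)$.
\begin{itemize}
\item[(i)] If $\beta zV(\tau',z')>1$, then $P(A_I(z)\subseteq U)\to1$ as $m\to\infty$.
\item[(ii)] If $\beta zV(\tau',z')<1$, there is $\eta>0$ such that for every $r>0$ the following holds with probability tending to $1$ as $m\to\infty$. Every closed interval of length $r$ which misses $A_I(z)$ contains a closed interval of length $\eta\rho$ which misses $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A=A_{[0,\tau']}(z')$. For $0<\eta<1$ define
$$T=\{y:[y-\eta,y+\eta]\subseteq A\}\ \text{ in case (i)},\qquad T=A+[-\eta,\eta]\ \text{ in case (ii)}.$$
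All moments of $|T|$ are finite. Indeed, the successive times at which $X$ moves by more than $1$ form a renewal process. The number $n$ of renewals up to time $\tau'$ has exponential tails, and $|T|\leq4(n+1)$. By Lemma \ref{vol}, $a=\Exp[|T|]$ tends to $V(\tau',z')$ as $\eta\to0$. We fix $\eta$ such that $a\beta z>1$ in case (i) and $a\beta z<1$ in case (ii).

Let $T_k$ be the copy of $T$ associated with $I_k$ by \eqref{copy}, and let $H_k(x)\in\F_k$ be the event $\{x\in X(t_k)+\rho T_k\}$. By independence of increments,
$$\pi_k(x):=P(H_k(x)|\F_{k-1})=a\rho\,h\big(x-X((k-1)\Delta)\big),$$
where $h$ is the convolution of $g_{\Delta/2}$ with the probability density $y\mapsto(a\rho)^{-1}P(y/\rho\in T)$. In particular $\pi_k(x)\leq K\rho M^{1/\alpha}$, which tends to $0$. Lemma \ref{sample} applies to $h$ and gives, for every $N$,
\begin{equation}\label{intens}
\sup_{|x|\leq N}\Big|\frac1{\log(1/\rho)}\sum_{k=1}^M\pi_k(x)-a\beta\Lambda_I(x)\Big|\to0\quad\text{in probability.}
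\end{equation}

(i) Choose $\gamma>0$ with $a\beta z>1+2\gamma$. The product $\prod_k(1-1_{H_k(x)})/(1-\pi_k(x))$ has mean $1$. It is at least $\exp(\sum_k\pi_k(x))$ if no $H_k(x)$ occurs. Hence
$$P\Big(\text{no }H_k(x)\text{ occurs and }\sum_k\pi_k(x)\geq(1+\gamma)\log(1/\rho)\Big)\leq\rho^{1+\gamma}.$$
We sum this over the $O(1/\rho)$ points of $\eta\rho\mathbb Z\cap[-N,N]$ and use \eqref{intens} and the uniform continuity of $\Lambda_I$. With probability tending to $1$, some $H_k(x)$ occurs for each such point $x$ within distance $\eta\rho$ of $A_I(z)$. For these points $[x-\eta\rho,x+\eta\rho]\subseteq U$. Since $A_I(z)$ is bounded and $N$ is arbitrary, (i) follows.

(ii) Choose $\gamma>0$ with $a\beta z<1-4\gamma$. Let $H_k'(x)=H_k(x)\cap\{|T_k|\leq\rho^{-\gamma}\}$, and let $\pi_k'(x)\leq\pi_k(x)$ be its conditional probability given $\F_{k-1}$. Let $\chi_k(x)$ be the $\F_{k-1}$-measurable indicator of
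$$\pi_1(x)+\cdots+\pi_k(x)\leq(1-3\gamma)\log(1/\rho).$$
Define
$$D_k(x)=\chi_k(x)\,\frac{1_{H_k'(x)}-\pi_k'(x)}{1-\pi_k'(x)},\qquad Z_n(x)=\prod_{k\leq n}(1-D_k(x)).$$
Then $Z_n(x)$ is a non-negative martingale with mean $1$, and $Z_n(x)\leq\rho^{2\gamma-1}$ for large $m$. Moreover,
$$\Exp[D_k(x)D_k(y)|\F_{k-1}]\leq4\chi_k(x)P(H_k'(x)\cap H_k'(y)|\F_{k-1}).$$
The integral of the right-hand side over $y$ is at most $4\rho^{1-\gamma}\chi_k(x)\pi_k(x)$. For a fixed interval $J$, orthogonality of martingale increments now yields
\begin{align*}
\operatorname{Var}\Big(\int_JZ_M(x)\,dx\Big)&=\sum_k\int_J\int_J\Exp\big[Z_{k-1}(x)Z_{k-1}(y)D_k(x)D_k(y)\big]\,dy\,dx\\
&\leq4\rho^\gamma\int_J\Exp\Big[\sum_kZ_{k-1}(x)\chi_k(x)\pi_k(x)\Big]\,dx\\
&=4\rho^\gamma\int_J\Exp\Big[Z_M(x)\sum_k\chi_k(x)\pi_k(x)\Big]\,dx\\
&\leq4|J|\rho^\gamma\log(1/\rho).
\end{align*}
The mean of the integral is $|J|$. Hence, with probability tending to $1$, the following three statements hold.
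\begin{itemize}
\item Each interval $[jr/2,(j+1)r/2]\subseteq[-N,N]$, $j\in\mathbb Z$, contains a point $x$ with $Z_M(x)>0$.
\item We have $|T_k|\leq\rho^{-\gamma}$ for all $k$. This holds because $|T|$ has all moments.
\item We have $\chi_M(x)=1$ for all $x\in[-N,N]\setminus A_I(z)$. This holds by \eqref{intens}.
\end{itemize}
On this event, every interval of length $r$ in $[-N,N]\setminus A_I(z)$ contains a point $x$ for which no $H_k(x)$ occurs. Such a point has distance greater than $\eta\rho$ from $U$. For large $m$, one of $[x-\eta\rho,x]$ and $[x,x+\eta\rho]$ is then the required subinterval. Intervals of length $r$ not contained in $[-N,N]$ miss $U$ altogether if $\sup_{t\leq\tau}|X(t)|<N-r$. Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Cantor sets with separated scales}

Given positive sequences $\beta$ and $\tau$, we construct generations of closed intervals. Each interval $I$ of generation $i$ has a scale $\sigma_I$, which is an integer power of $c^{1/\alpha}$, and has length $\tau_i\sigma_I^\alpha$. Generation $0$ consists of $[0,\tau_0]$, with scale $1$. For $I$ in generation $i$ we choose $\varepsilon_I\in(0,1]$ and $m_I\in\nat$, and put
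$$\rho_I=c^{-m_I/\alpha},\qquad M_I=\big\lceil(1+\varepsilon_I)\beta_i\,\rho_I^{-1}\log(1/\rho_I)\big\rceil.$$
We divide $I$ into $M_I$ equal cells. The children $I'$ of $I$ start at the midpoints of these cells and have scale $\sigma_I\rho_I$. We always take $m_I$ so large that $M_I|I'|\leq|I|/2$. Let $B_i$ be the union of the intervals of generation $i$, and let
$$B=B(\beta,\tau)=\bigcap_{i\geq0}B_i.$$
This is a compact null set. Almost surely $X$ has no jump at a time in $B$, and therefore
\begin{equation}\label{cap}
X(B)=\bigcap_{i\geq0}\overline{X(B_i)}.
\end{equation}

We number the intervals generation by generation, and from left to right within a generation. Let $n(I)$ be the number of $I$. The pairs $(\varepsilon_I,m_I)$ are chosen in this order. We say that an assertion holds \emph{for separated scales} if it holds whenever each $\varepsilon_I$ is small enough and each $m_I$ is large enough. Here the bound on $\varepsilon_I$ may depend on all earlier pairs, and the bound on $m_I$ may depend on these pairs and on $\varepsilon_I$.

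Finitely many such requirements can be met at the same time. The numbers $M_I$ involve neither $\tau$ nor the law of the process. So this remains true if the requirements concern different sequences $\tau$, or different processes with the same $c$ and $\alpha$.

\section{Main Results}

Recall that $X$ is an arbitrary $(c^{1/\alpha},c)$-semistable L\'evy process in $\rr$ with $1<\alpha\leq2$. This includes Brownian motion.

\begin{theorem}\label{main}
For every $\delta\in(0,1)$ there are a compact set $B\subseteq\rr_+$ and a $C^1$-diffeomorphism $f$ of $\rr$, with $f(0)=0$, $|f'-1|\leq\delta$ and $f'=1$ on $B$, such that almost surely
\begin{itemize}
\item[(i)] $X(B)$ contains an interval;
\item[(ii)] $X(f(B))$ is nowhere dense, although it has positive Lebesgue measure.
\end{itemize}
\end{theorem}

The answer is equally sensitive to the process. We use superscripts to indicate the process in \eqref{uq}.

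\begin{theorem}\label{proc}
Let $X$ and $Y$ be $(c^{1/\alpha},c)$-semistable, and suppose that $u_q^X/u_q^Y$ is not constant in $q$. Then there is a compact set $B$ such that one of $X(B)$, $Y(B)$ almost surely contains an interval and the other is almost surely nowhere dense. For $1<\alpha<2$ and all small $\delta>0$, this applies to the symmetric pure jump processes with L\'evy densities
$$|x|^{-1-\alpha}\qquad\text{and}\qquad|x|^{-1-\alpha}\Big(1+\delta\cos\frac{2\pi\alpha\log|x|}{\log c}\Big).$$
\end{theorem}

Interior points also need not be visible to any occupation measure.

\begin{theorem}\label{occ}
There is a compact set $B$ such that $X(B)$ almost surely contains an interval, while every deterministic probability measure $\nu$ on $B$ has the following property. Almost surely, there is no interval on which $\nu\circ X^{-1}$ dominates a positive multiple of Lebesgue measure. In particular, $\nu\circ X^{-1}$ almost surely has no continuous density.
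\end{theorem}

All three results rest on an exact criterion for the sets of Section 2.5.

\begin{theorem}\label{crit}
Let $\beta$ and $\tau$ be positive sequences and $B=B(\beta,\tau)$. For separated scales, $\dim_{\rm H}B=1/\alpha$, and almost surely $|X(B)|>0$ and
$$X(B)\ \begin{cases}\text{contains an interval}&\text{if }(\beta,\tau)\text{ is solvable},\\ \text{is nowhere dense}&\text{otherwise}.\end{cases}$$
\end{theorem}

\begin{cor}\label{const}
Let $\tau_i=1$ and $\beta_i=b$ for all $i$. For separated scales, $X(B)$ almost surely has interior points if and only if
$$b\geq b_*:=\Big(\max_{z>0}\,zV(1,z)\Big)^{-1}.$$
For standard Brownian motion, $b_*^{-1}=\max_{z>0}2z\,\Exp[(|X(1)|-z)^+]$, so that $b_*\approx2.47$.
\end{cor}

The two cases of Theorem \ref{crit} are treated in Sections 3.1 and 3.2. By \eqref{copy}, Theorem \ref{step} applies to an interval $I$ of generation $i$ and its children, with $\tau_i$, $\tau_{i+1}$ and $(1+\varepsilon_I)\beta_i$ in place of $\tau$, $\tau'$ and $\beta$. Given levels $z_i\geq0$, we write
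$$A_I^*=A_I(z_i/\sigma_I)\qquad\text{for $I$ in generation }i.$$

\subsection{Intervals}

\begin{lemma}\label{int}
If $(\beta,\tau)$ is solvable, then for separated scales $X(B)$ almost surely contains an interval.
\end{lemma}

\begin{proof}
Let $(z_i)$ satisfy \eqref{rec}. Since $\varepsilon_I>0$, Theorem \ref{step}(i) applies. For large $m_I$ it shows that
\begin{equation}\label{incl}
A_I^*\subseteq\bigcup_{I'\text{ child of }I}A_{I'}^*
\end{equation}
with probability at least $1-2^{-n(I)}$. By the Borel--Cantelli lemma, almost surely \eqref{incl} holds in all generations from some $i_0$ on. Iterating it and using \eqref{cap}, we get $A_I^*\subseteq X(B)$ for every $I$ of generation at least $i_0$.

For $I$ in generation $i$, the set $A_I^*$ contains the open set $\{\Lambda_I>z_i/\sigma_I\}$. By Lemma \ref{vol} this set is non-empty with a probability $p_i>0$ which does not depend on $I$. These events are independent for disjoint intervals. We require that $M_I\geq i/p_{i+1}$ in generation $i$. Then all these open sets in generation $i+1$ are empty with probability at most $e^{-i}$. A second application of the Borel--Cantelli lemma finishes the proof.
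\end{proof}

\subsection{Gaps}

\begin{lemma}\label{gap}
If $(\beta,\tau)$ is not solvable, then for separated scales $X(B)$ is almost surely nowhere dense.
\end{lemma}

\begin{proof}
We proceed in stages $k=0,1,\ldots$, where stage $k$ leads from generation $i_k$ to generation $i_{k+1}$, and $i_0=0$. Suppose that generation $i=i_k$ has been constructed and has $N$ intervals. Choose $Z$ such that
$$N\,P\big(\max_x\Lambda_{[0,\tau_i]}(x)\geq Z\big)\leq2^{-k}.$$
By Lemma \ref{dich} there is $n=i_{k+1}>i$ with $y_i^n>Z$. For $\kappa<1$ put
$$z_n=0,\qquad z_j=\frac{\kappa}{\beta_jV(\tau_{j+1},z_{j+1})}\quad\text{for }j=n-1,\ldots,i.$$
By continuity we can fix $\kappa$ so close to $1$ that $z_i>Z$. These levels are used during stage $k$ only. With probability at least $1-2^{-k}$,
\begin{equation}\label{empty}
A_I^*=\emptyset\quad\text{for all $I$ in generation }i.
\end{equation}

Let $I^1,I^2,\ldots,I^p$ be the intervals of generations $i,\ldots,n-1$, in the order of construction, and put $r_1=2^{-k}$. Suppose that $r_l$ is known, and let $I=I^l$. We require $(1+\varepsilon_I)\kappa<1$. For large $m_I$, Theorem \ref{step}(ii) provides a deterministic $r_{l+1}>0$ such that the following holds with probability at least $1-2^{-n(I)}$.
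\begin{itemize}
\item[$(*)_l$] Every closed interval of length $r_l$ which misses $A_I^*$ contains a closed interval of length $r_{l+1}$ which misses $A_{I'}^*$ for all children $I'$ of $I$.
\end{itemize}

Assume \eqref{empty} and $(*)_1,\ldots,(*)_p$, and let $J_1$ be any closed interval of length $r_1$. Let $\mathcal C_1$ be generation $i$, and obtain $\mathcal C_{l+1}$ from $\mathcal C_l$ by replacing its member $I^l$ by the children of $I^l$. By induction there are closed intervals $J_1\supseteq J_2\supseteq\cdots\supseteq J_{p+1}$ such that $|J_l|=r_l$ and $J_l$ misses $A_I^*$ for all $I\in\mathcal C_l$. The family $\mathcal C_{p+1}$ is generation $n$, where $A_I^*=\overline{X(I)}$. Hence $J_{p+1}$ misses $X(B)$.

The exceptional probabilities are summable over all stages. So almost surely, for all large $k$, every interval of length $2^{-k}$ contains an interval disjoint from $X(B)$.
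\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemmas \ref{int} and \ref{gap}, only the dimension and the Lebesgue measure remain. For a child $I'$ of $I$ and $s>1/\alpha$ we have $M_I|I'|^s\to0$ as $m_I\to\infty$. We may therefore require $M_I|I'|^{1/\alpha+1/(i+1)}\leq2^{-n(I)}$ in generation $i$, which gives $\dim_{\rm H}B\leq1/\alpha$.

Let $\nu$ be the probability measure on $B$ which divides the mass of each interval equally among its children. Since $M_I\rho_I\to\infty$ as $m_I\to\infty$, we may require $\nu(I)|I|^{-1/\alpha}\leq2^{-i}$ in generation $i\geq1$. Points in the $k$th and $k'$th child of $I$ are at distance at least $|k-k'||I|/(2M_I)$. Hence
$$\iint\frac{\nu(ds)\,\nu(dt)}{|s-t|^{1/\alpha}}\leq K\sum_I\nu(I)^2|I|^{-1/\alpha}<\infty,$$
and $\dim_{\rm H}B\geq1/\alpha$. By \eqref{psi},
$$\Exp\int_\rr\Big|\int e^{i\xi X(t)}\nu(dt)\Big|^2d\xi\leq K\iint\frac{\nu(ds)\,\nu(dt)}{|s-t|^{1/\alpha}}.$$
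Thus $\nu\circ X^{-1}$ almost surely has a density, and $|X(B)|>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{const}]
If $b\geq b_*$, a constant sequence solves \eqref{rec}. If $b<b_*$, any solution would satisfy $z_i\geq(b_*/b)z_{i+1}$ and $z_i\geq1/(bV(1,0))$ for all $i$, which is impossible. For Brownian motion, the classical identity $P(L(x,1)>z)=P(|X(1)|>|x|+z)$ gives $V(1,z)=2\Exp[(|X(1)|-z)^+]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: periodic sequences.} Fix $b$ with $bV(1,1)\geq1$. Call $\theta\in(0,1]$ good if \eqref{rec} is solvable for $\beta_i=b$ and $\tau=(1,\theta,1,\theta,\ldots)$. The value $\theta=1$ is good, with $z_i=1$.

We claim that small $\theta$ are not good. For even $i$ a solution satisfies
$$bz_iV(\theta,z_{i+1})\geq1,\qquad bz_{i+1}V(1,z_{i+2})\geq1.$$
The first inequality gives $z_i\geq Z:=1/(bK\theta^{1/\alpha})$ for all even $i$. Multiplying the two inequalities and using $z_{i+1}V(\theta,z_{i+1})\leq1$, we get $b^2z_iV(1,z_{i+2})\geq1$. If $\theta$ is small, then $b^2zV(1,z)\leq\frac12$ for all $z\geq Z$, by Lemma \ref{vol}. Hence $z_i\geq2z_{i+2}$, and so $z_0\geq2^jZ$ for every $j$. This is impossible.

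Let $\delta'>0$ be small. By repeated bisection we find good values $\theta_k$ and values $\tilde\theta_k$ which are not good, such that $\tilde\theta_k/\theta_k\to1$ and $|\tilde\theta_k/\theta_k-1|\leq\delta'$ for all $k\geq1$. Let $(z_j^k)_{j\geq0}$ be a solution for $\theta_k$.

\emph{Step 2: joining the sequences.} We divide the indices into consecutive blocks of even lengths $n_1,n_2,\ldots$. In block $k$ let $\tau$ run through $1,\theta_k,1,\theta_k,\ldots$ and $\tilde\tau$ through $1,\tilde\theta_k,1,\tilde\theta_k,\ldots$. Put $\beta_i=b$, except at the last index of block $k$, where
$$\beta_i=\frac1{z_{n_k-1}^k\,V(1,z_0^{k+1})}.$$
Then $(\beta,\tau)$ is solvable, as is seen by using $z_0^k,\ldots,z_{n_k-1}^k$ in block $k$.

A solution for $(\beta,\tilde\tau)$ would satisfy, within block $k$, the first $n_k-1$ inequalities of the periodic system for $\tilde\theta_k$. By Lemma \ref{dich}, this forces an arbitrarily large value at the first index of the block if $n_k$ is large. The earlier blocks being fixed, the same lemma lets us choose $n_k$ so large that $z_0\geq k$ is forced. With this choice for every $k$, the pair $(\beta,\tilde\tau)$ is not solvable.

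Now construct $B=B(\beta,\tau)$ and $\tilde B=B(\beta,\tilde\tau)$ with the same pairs $(\varepsilon_I,m_I)$, chosen so that Theorem \ref{crit} applies to both. Almost surely, $X(B)$ contains an interval, while $X(\tilde B)$ is nowhere dense and has positive measure.

\emph{Step 3: the diffeomorphism.} The intervals of the two constructions correspond to each other, which defines an increasing bijection $f:B\to\tilde B$. For $s<t$ in $B$, let $I$ be the last interval containing both points, and let $i$ be its generation. Then
$$t-s=(k+\vartheta)\frac{|I|}{M_I},\qquad f(t)-f(s)=(k+\tilde\vartheta)\frac{\tilde\tau_i}{\tau_i}\frac{|I|}{M_I},$$
with the same integer $k\geq1$ in both formulas. By taking the $m_I$ large we can ensure $|\vartheta|,|\tilde\vartheta|\leq\delta'2^{-i}$. For small $\delta'$, all difference quotients of $f$ on $B$ then lie in $[1-\delta/2,1+\delta/2]$. They tend to $1$ uniformly as $t-s\to0$, because then $i\to\infty$ and $\tilde\tau_i/\tau_i\to1$.

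On each bounded complementary interval $(s,t)$ of $B$ put
$$w(u)=1+2\Big(\frac{f(t)-f(s)}{t-s}-1\Big)\sin^2\frac{\pi(u-s)}{t-s},$$
and put $w=1$ elsewhere. Then $w$ is continuous, $|w-1|\leq\delta$, and $\int_s^tw=f(t)-f(s)$ for each such interval. Since $B$ and $\tilde B$ are null sets, $x\mapsto\int_0^xw$ agrees with $f$ on $B$, up to an additive constant $f(\min B)-\min B$. We remove this constant by translating both sets so that their minima are $0$. As the increments of $X$ are stationary, this does not affect the conclusions of Step 2. The extension $f(x)=\int_0^xw$ then has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proc}]
Choose $b$ such that $bV^X(1,1)\geq1$ and $bV^Y(1,1)\geq1$. By Lemma \ref{vol} we can define
$$\zeta_X=\max\{z:bzV^X(1,z)\geq1\},$$
and likewise $\zeta_Y$. By \eqref{lap} the ratio $V^X(\theta,0)/V^Y(\theta,0)$ is not constant in $\theta$. After exchanging $X$ and $Y$ if necessary, we can therefore find $\theta,b_1>0$ with
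$$b_1\zeta_YV^Y(\theta,0)<1<b_1\zeta_XV^X(\theta,0).$$
Choose $y>0$ with $b_1\zeta_XV^X(\theta,y)\geq1$, and then $b_2$ with $b_2yV^X(1,\zeta_X)\geq1$. Let the sequence of pairs $(\beta_i,\tau_i)$ consist of the blocks
$$\underbrace{(b,1),\ldots,(b,1)}_{n_k\text{ times}},\ (b_1,1),\ (b_2,\theta),\qquad k=1,2,\ldots.$$
For $X$ we obtain a solution of \eqref{rec} by taking $z_i=y$ at the last index of each block and $z_i=\zeta_X$ elsewhere.

For $Y$, any solution has $z_i\geq\zeta':=1/(b_1V^Y(\theta,0))>\zeta_Y$ at the indices carrying $(b_1,1)$. By Lemma \ref{vol} there is $\kappa<1$ with $bzV^Y(1,z)\leq\kappa$ for all $z\geq\zeta'$. Going backwards through block $k$, the solution is thus at least $\kappa^{-n_k}\zeta'$ at the first index of the block. By Lemma \ref{dich} we can choose the $n_k$ successively so that this forces $z_0\geq k$. Then there is no solution for $Y$, and Theorem \ref{crit} gives the first assertion.

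In the example, $\Psi^X$ is a multiple of $|\xi|^\alpha$, and
$$\Psi^Y(\xi)=|\xi|^\alpha\big(C_1+\delta\re(C_2|\xi|^{-i\omega})\big),\qquad\omega=\frac{2\pi\alpha}{\log c},$$
with constants $C_1>0$ and $C_2\in\mathbb C$ which do not depend on $\delta$. For small $\delta$ this function is strictly increasing in $|\xi|$. By \eqref{uq}, $\pi u_q^Y$ is the Stieltjes transform of the image of Lebesgue measure on $(0,\infty)$ under $\Psi^Y$. If $u_q^X/u_q^Y$ were constant, uniqueness of this transform would make $|\{\xi>0:\Psi^Y(\xi)\leq s\}|$ a multiple of $s^{1/\alpha}$. Then $\Psi^Y$ would be a multiple of $|\xi|^\alpha$, contradicting the uniqueness of the L\'evy measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{occ}]
Let $\tau_i=1$ for all $i$. For odd $i$ put $\beta_i=1/i$ and $z_i=i/V(1,1)$. For even $i$ put $z_i=1$ and $\beta_i=1/V(1,z_{i+1})$. Then \eqref{rec} holds, so $X(B)$ contains an interval for separated scales. We impose further requirements in each odd generation $i$ with $2V(1,0)<\sqrt i$.

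Let $I^1,\ldots,I^p$ be the intervals of this generation, with $I^l=[s_l,t_l]$. Choose $d>0$ such that the intervals $(s_l-d,t_l+d)$ are disjoint and contained in $\rr_+$. Let $\G$ be generated by the values of $X$ outside these enlarged intervals and by the increments $X(t)-X(s_l)$ for $t\in I^l$, $1\leq l\leq p$. Given $\G$, the positions $X(s_l)$ are independent, with densities
$$q_l(x)=\frac{g_d(x-a_l)\,g_d(a_l'-x)}{g_{2d}(a_l'-a_l)},$$
where $a_l=X(s_l-d)$ and $a_l'=X(t_l+d)-X(t_l)+X(s_l)$. By \eqref{dens} these densities have a common, almost surely finite Lipschitz constant $\Gamma$. Its law does not depend on the later choices. Choose $r_1\leq1/i$ with $P(\Gamma r_1>1/i)\leq1/i$.

Apply Theorem \ref{step}(ii) with $z=\sqrt i$ and $z'=0$ to $I^1,\ldots,I^p$ in turn. For large $m_{I^l}$ we obtain numbers $r_1>r_2>\cdots>r_{p+1}>0$ such that, for each $l$, the following event has probability at least $1-\gamma_i$, where
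$$\gamma_i=\frac1i+P\big(\max_x\Lambda_{[0,1]}(x)\geq\sqrt i\,\big)\to0.$$
The event is that every closed interval of length $r_l$ contains a closed interval of length $r_{l+1}$ which misses $\overline{X(B_{i+1}\cap I^l)}$. We call $I^l$ \emph{porous} if it occurs. The event is invariant under translations of the path, so it belongs to $\G$. This completes the choice of $B$.

Now fix a probability measure $\nu$ on $B$ and a compact interval $J$. In generation $i$ let $W$ be the total $\nu$-mass of the intervals which are not porous, so that $\Exp[W]\leq\gamma_i$. Given $\G$, the expected occupation measure of these intervals has the density
$$\varphi(x)=\sum_{l:\,I^l\text{ not porous}}\int_{I^l}q_l\big(x-X(t)+X(s_l)\big)\,\nu(dt).$$
This function is $\Gamma$-Lipschitz and has integral $W$. For large $i$ there is thus a $\G$-measurable closed interval $J_1\subseteq J$ of length $r_1$ on which $\varphi\leq2W/|J|+\Gamma r_1$.

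Choose closed intervals $J_{l+1}\subseteq J_l$ of length $r_{l+1}$ successively, as follows. If $I^l$ is porous, take the first rational offset within $J_l$, in a fixed enumeration, for which $J_{l+1}$ misses $\overline{X(B_{i+1}\cap I^l)}$. Otherwise take offset $0$. The interval $J_{p+1}$ is determined by $\G$ and the positions of the porous intervals, and these intervals contribute no mass to it. Given the same data, the remaining positions still have the densities $q_l$. Hence the conditional mean of
$$\frac{\nu\{t:X(t)\in J_{p+1}\}}{|J_{p+1}|}$$
is at most $2W/|J|+\Gamma r_1$. So this ratio tends to $0$ in probability as $i\to\infty$ through odd values. Almost surely, therefore, $\nu\circ X^{-1}$ dominates no positive multiple of Lebesgue measure on $J$. It remains to let $J$ run through the intervals with rational endpoints.
\end{proof}

\begin{remark}
For a strictly stable process we may multiply $f$ in Theorem \ref{main} by any positive constant. Thus interior points can be destroyed by a map which increases all distances in $B$, and also by one which decreases them.

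Theorem \ref{main} excludes every criterion which is invariant under $C^1$ changes of time. It does not exclude criteria based on finer metric information, and Theorem \ref{crit} is such a criterion for the sets of Section 2.5. We do not obtain one for arbitrary compact sets. We also do not know whether the existence of interior points is preserved by diffeomorphisms with a H\"older continuous derivative.
\end{remark}

\end{document}
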